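\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openprob}[theorem]{Open Problem}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathit{St}}

\title{Arc-colorings of oriented graphs with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The oriented chromatic index of an oriented graph is the oriented
  chromatic number of its line digraph. For graphs with maximum degree
  $\Delta$, Ochem, Pinlou and Sopena gave in 2008 an upper bound which
  is quadratic in $\Delta$, whereas the known lower bounds are linear.

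  In this paper, we prove that the correct order of magnitude is
  $\Delta\log\Delta$. We construct a target graph of order
  $O(\Delta\log\Delta)$ which colors the arcs of every oriented graph
  with maximum degree $\Delta$, and we show that some bipartite graphs
  need more than $2\Delta\ln\Delta$ colors when $\Delta$ is large.
\end{abstract}

\section{Introduction}

Oriented colorings of vertices go back to the work of
Courcelle~\cite{c94} on the monadic second-order logic of graphs. Their
counterpart for arcs was investigated by Ochem, Pinlou and
Sopena~\cite{ops08}, who bounded the number of colors needed for planar
graphs, for graphs with bounded acyclic chromatic number, and for graphs
with bounded degree. For maximum degree $3$, Pinlou~\cite{p06} proved
that $7$ colors always suffice and that $6$ may be needed. For large
maximum degree $\Delta$, the order of magnitude has remained open: to
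the best of our knowledge, the best bounds are $\Omega(\Delta)$ and
$O(\Delta^2)$. We show here that neither of them is tight.

\bigskip

An \emph{oriented graph} is a finite digraph without loops, multiple
arcs or opposite arcs. A \emph{homomorphism} of an oriented graph $G$ to
an oriented graph $H$ is a mapping from $V(G)$ to $V(H)$ which sends
arcs to arcs. The \emph{oriented chromatic number} $\chi_o(G)$ is the
least order of an oriented graph to which $G$ has a homomorphism.

An \emph{$H$-arc-coloring} of $G$ is a mapping $\varphi$ from the arcs
of $G$ to the vertices of $H$ such that $\varphi(uv)\varphi(vw)$ is an
arc of $H$ whenever $uv$ and $vw$ are arcs of $G$. Equivalently, it is a
homomorphism of the line digraph of $G$ to $H$. We call $H$ the
\emph{target graph} and its vertices the \emph{colors}.

\begin{lemma}\label{lem:path}
  Let $\varphi$ be an $H$-arc-coloring of $G$. If $uv$, $vw$ and $wz$
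  are arcs of $G$, then $\varphi(uv)\ne\varphi(wz)$.
\end{lemma}

\begin{proof}
  Suppose that $\varphi(uv)=\varphi(wz)=a$ and let $b=\varphi(vw)$. Then
  both $ab$ and $ba$ are arcs of $H$, which is impossible in an oriented
  graph.
\end{proof}

The \emph{oriented chromatic index} $\chi'_o(G)$ is the least order of
an oriented graph $H$ such that $G$ has an $H$-arc-coloring. We write
$\D_\Delta$ for the class of oriented graphs whose underlying graph has
maximum degree at most $\Delta$, and we set
$\chi'_o(\D_\Delta)=\max\{\chi'_o(G) : G\in\D_\Delta\}$.

Our result is that
\[
  \chi'_o(\D_\Delta)=\Theta(\Delta\log\Delta).
\]
Section~\ref{sec:notation} fixes the notation and recalls three
probabilistic tools. In Section~\ref{sec:target}, we define the
\emph{stacked graphs}, which serve as our target graphs, and we
establish their properties. The upper bound (Theorem~\ref{thm:upper}) is
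proved in Section~\ref{sec:upper} and the lower bound
(Theorem~\ref{thm:lower}) in Section~\ref{sec:lower}.
Section~\ref{sec:conclusion} contains two open problems.

\section{Notations}\label{sec:notation}

For an oriented graph $G$, the arc from $u$ to $v$ is written $uv$, and
$N(v)$ is the set of all in-neighbors and out-neighbors of $v$. The
subgraph induced by a set $U$ is $G[U]$. The parts of a partition are
allowed to be empty. The letter $\Gamma$ always stands for an undirected
graph. The \emph{join} of several undirected graphs is obtained from
their disjoint union by adding all edges between distinct graphs.

We use the following standard results, which can be found
in~\cite{as16}.

\begin{itemize}
\item \emph{Chernoff bound.} If $B$ is a binomial random variable with
  mean at most $\mu$ and $0<\delta\le1$, then
  $\Pr(B\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3}$.
\item \emph{Local Lemma}~\cite{el75}. Consider finitely many events,
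  each having probability at most $p$ and being mutually independent of
  all but at most $D\ge1$ of the others. If $4pD\le1$, then with
  positive probability none of them occurs.
\item \emph{Harris inequality}~\cite{h60}. If $E_1,\ldots,E_r$ are
  increasing events determined by finitely many independent
  $\{0,1\}$-valued random variables, then
  $\Pr(E_1\cap\dots\cap E_r)\ge\prod_i\Pr(E_i)$.
\end{itemize}

\section{Target graphs}\label{sec:target}

Our target graphs are built from an undirected graph $\Gamma$. We first
give the construction, then we produce suitable graphs $\Gamma$, and we
finally explain how cliques and stable sets of $\Gamma$ yield
arc-colorings.

\subsection{The stacked graph $\St(\Gamma,H,m)$}

Let $\Gamma$ be an undirected graph, let $H$ be an oriented graph
(possibly without vertices), and let $m\ge1$. The vertices of the
\emph{stacked graph} $\St(\Gamma,H,m)$ are divided into $m$
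\emph{levels}. Level $i$ consists of two vertices $\gamma_i^+$ and
$\gamma_i^-$ for each $\gamma\in V(\Gamma)$, and of one vertex $h_i$ for
each $h\in V(H)$. The arcs are the following, where $\gamma,\eta$ range
over $V(\Gamma)$ and $h,h'$ over $V(H)$:

\begin{enumerate}[({A}1)]
\item from $\gamma_i^+$ to $\eta_i^-$, if $\gamma$ and $\eta$ are equal
  or adjacent in $\Gamma$;
\item from $\eta_i^-$ to $\gamma_i^+$, if $\gamma$ and $\eta$ are
  distinct and non-adjacent in $\Gamma$;
\item from $\gamma_i^+$ to $h_i$, and from $h_i$ to $\gamma_i^-$;
\item from $h_i$ to $h'_i$, if $hh'$ is an arc of $H$;
\item from $\gamma_i^-$ to $z$, and from $z$ to $\gamma_i^+$, for every
  vertex $z$ whose level is greater than $i$.
\end{enumerate}

These rules create no loop and at most one arc on each pair of vertices.

\begin{observation}\label{obs:order}
  $\St(\Gamma,H,m)$ is an oriented graph of order
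  $m\,(2|V(\Gamma)|+|V(H)|)$.
\end{observation}

\subsection{Stable transversals of random cliques}

Let $K_1,\ldots,K_d$ be cliques of $\Gamma$, not necessarily distinct. A
\emph{stable transversal} of this family is a choice of vertices
$\gamma^{(1)}\in K_1,\ldots,\gamma^{(d)}\in K_d$ which are pairwise
distinct and pairwise non-adjacent.

Let $d\ge1$ be an integer and let $L>0$ be a real number. We say that
$\Gamma$ has property $S_{d,L}$ if there is a probability distribution
on its cliques such that $d$ cliques drawn independently from it have a
stable transversal with probability at least $1-e^{-L}$. The same
distribution then works for any smaller $d$ or $L$. We denote by
$f(d,L)$ the least order of a graph with property $S_{d,L}$.

\begin{lemma}\label{lem:operations}\
  \begin{enumerate}[(1)]
  \item The edgeless graph on $2d^2$ vertices has property $S_{d,1}$.
  \item If $\Gamma$ has property $S_{d,L}$, then the join of $r$ copies
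    of $\Gamma$ has property $S_{d,rL}$.
  \item Suppose that $\Gamma$ has property $S_{s,L}$, that $L>\ln(2b)$,
    and that a binomial random variable with parameters $d$ and $1/b$
    exceeds $s$ with probability at most $e^{-L}$. Then the disjoint
    union of $b$ copies of $\Gamma$ has property $S_{d,L-\ln(2b)}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \begin{enumerate}[(1)]
  \item The random clique consists of one uniformly chosen vertex. Two
    of the $d$ cliques coincide with probability at most
    $\binom d2/(2d^2)<e^{-1}$.
  \item The random clique is the union of $r$ independent random
    cliques, one in each copy. It is enough that the $d$ cliques have a
    stable transversal inside one copy. The copies fail independently,
    each with probability at most $e^{-L}$.
  \item To draw a clique, we choose a copy uniformly and then draw a
    clique in that copy. A given copy receives more than $s$ of the $d$
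    cliques with probability at most $e^{-L}$. Conditionally on
    receiving at most $s$ of them, these cliques have no stable
    transversal with probability at most $e^{-L}$. Hence, with
    probability at least $1-2be^{-L}$, we find a stable transversal in
    every copy. There is no edge between distinct copies, so together
    they form a stable transversal of the $d$ cliques.\qedhere
  \end{enumerate}
\end{proof}

The first two items give $f(d,L)\le2d^2\ceil{L}$. We replace the factor
$d^2$ by a linear one by alternating disjoint unions and joins. The
number of alternations is unbounded, so we cannot afford to lose a
constant factor at each of them. The parameters below are chosen so that
the losses form a convergent product.

\begin{lemma}\label{lem:selector}
  There is an absolute constant $C$ such that, for all $d\ge1$ and
  $L>0$,
  \[
    f(d,L)\le C\,d\,(L+1+\ln^2d).
  \]
\end{lemma}

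\begin{proof}
  Let
  \[
    c(d)=\sup_{L>0}\frac{f(d,L)}{d\,(L+1+\ln^2d)}.
  \]
  We know that $c(d)\le2d$, and we have to show that $c$ is bounded.

  Let $d$ be large and set
  \[
    \ell=\ln d,\qquad b=\ceil{d/\ell^6},\qquad
    s=s(d)=\ceil{\ell^6+\ell^5}.
  \]
  A binomial random variable with parameters $d$ and $1/b$ has mean at
  most $\ell^6$. By the Chernoff bound with $\delta=1/\ell$, it exceeds
  $s$ with probability at most $e^{-\ell^4/3}\le e^{-\ell^2}$. Since
  $\ln(2b)\le\ell$, Lemma~\ref{lem:operations}(3) gives
  \[
    f(d,\ell^2-\ell)\le b\,f(s,\ell^2)
    \le b\,s\,c(s)\,(\ell^2+1+\ln^2s).
  \]
  By Lemma~\ref{lem:operations}(2), we have for every $L>0$
  \[
    f(d,L)\le\ceil{\frac{L}{\ell^2-\ell}}f(d,\ell^2-\ell)
    \le\frac{L+\ell^2}{\ell^2-\ell}\,f(d,\ell^2-\ell).
  \]
  Therefore
  \[
    c(d)\le c(s)\cdot\frac{bs}{d}\cdot
    \frac{\ell^2+1+\ln^2s}{\ell^2-\ell}.
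  \]
  We have $bs/d\le(1+\ell^6/d)(1+\ell^{-1}+\ell^{-6})$ and
  $\ln^2s=o(\ell)$. So each of the two fractions is at most
  $1+(1+o(1))/\ell$ as $d\to\infty$. Thus there is an integer $D\ge3$
  such that every $d>D$ satisfies
  \begin{equation}\label{eq:step}
    c(d)\le\Bigl(1+\frac3{\ln d}\Bigr)c(s(d))
    \qquad\text{and}\qquad \ln s(d)\le\tfrac12\ln d.
  \end{equation}

  Given $d>D$, let $d_1=d$ and $d_{i+1}=s(d_i)$, and stop at the first
  index $t$ with $d_{t+1}\le D$. By~\eqref{eq:step}, we have
  $\ln d_i\ge2^{t-i}\ln d_t\ge2^{t-i}$ for $1\le i\le t$, and
  \[
    c(d)\le c(d_{t+1})\prod_{i=1}^t\Bigl(1+\frac3{2^{t-i}}\Bigr)
    \le 2De^6.
  \]
  The same bound holds for $d\le D$, so we can take $C=2De^6$.
\end{proof}

\subsection{Coloring properties of stacked graphs}

\begin{lemma}\label{lem:stack}
  Let $G$ be an oriented graph, let $V_1,\ldots,V_m$ be a partition of
  $V(G)$, and let a clique $K(u)$ of $\Gamma$ be given for every vertex
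  $u$ of $G$. Suppose that:
  \begin{enumerate}[(1)]
  \item each $G[V_i]$ has an $H$-arc-coloring;
  \item for all $i<j$ and $v\in V_j$, the family
    $(K(u))_{u\in N(v)\cap V_i}$ has a stable transversal.
  \end{enumerate}
  Then $G$ has an $\St(\Gamma,H,m)$-arc-coloring.
\end{lemma}

\begin{proof}
  For $i<j$ and $v\in V_j$, fix a stable transversal as in~(2), and let
  $r(u,v)\in K(u)$ be the vertex chosen for $u\in N(v)\cap V_i$. If the
  arc between $u$ and $v$ is $vu$, we give it the color $r(u,v)_i^+$. If
  it is $uv$, we give it the color $r(u,v)_i^-$. An arc of $G[V_i]$
  which has color $h$ in the $H$-arc-coloring receives the color $h_i$.
  In all cases, the level of the color of an arc is the smallest index
  of a part containing one of its ends.

  Consider two arcs $uv$ and $vw$ with $v\in V_j$. Let $a$ and $b$ be
  the levels of their respective colors, so that $a,b\le j$. If $a<j$,
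  then $u\in V_a$ and $uv$ has color $r(u,v)_a^-$. If $b<j$, then
  $w\in V_b$ and $vw$ has color $r(w,v)_b^+$. We check that there is an
  arc from the color of $uv$ to the color of $vw$.

  \begin{itemize}
  \item If $a<b$, then $a<j$, and (A5) gives an arc from $r(u,v)_a^-$ to
    every vertex of level $b$.
  \item If $b<a$, then $b<j$, and (A5) gives an arc from every vertex of
    level $a$ to $r(w,v)_b^+$.
  \item If $a=b<j$, then $u$ and $w$ both belong to $N(v)\cap V_a$, and
    $u\ne w$ since $G$ has no opposite arcs. Hence $r(u,v)$ and $r(w,v)$
    are distinct and non-adjacent, and (A2) applies.
  \item If $a=b=j$, then $uv$ either lies in $G[V_j]$ or has color
    $r(v,u)_j^+$, and $vw$ either lies in $G[V_j]$ or has color
    $r(v,w)_j^-$. We use (A4) if both arcs lie in $G[V_j]$, and (A3) if
    exactly one does. Otherwise, $r(v,u)$ and $r(v,w)$ belong to the
    clique $K(v)$, and (A1) applies.\qedhere
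  \end{itemize}
\end{proof}

The simplest stacked graphs already give a quadratic bound.

\begin{corollary}\label{cor:quadratic}
  For every $d\ge1$, there is an oriented graph $Q_d$ of order
  $2(d^2+1)$ such that every graph in $\D_d$ has a $Q_d$-arc-coloring.
\end{corollary}

\begin{proof}
  Let $Q_d=\St(\Gamma,H,d^2+1)$, where $\Gamma$ has one vertex and $H$
  has none. In a graph of $\D_d$, every vertex has at most $d^2$ other
  vertices within distance $2$ in the underlying graph. A greedy
  coloring thus gives a partition into $d^2+1$ stable sets such that no
  vertex has two neighbors in the same part. We apply
  Lemma~\ref{lem:stack} with $K(u)=V(\Gamma)$ for every $u$.
\end{proof}

\section{Results on upper bounds}\label{sec:upper}

In 2008, Ochem, Pinlou and Sopena obtained a bound of the following
order.

\begin{theorem}[\cite{ops08}]\label{thm:ops}
  $\chi'_o(\D_\Delta)=O(\Delta^2)$.
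\end{theorem}

We improve it as follows.

\begin{theorem}\label{thm:upper}
  For every $\Delta\ge2$, there is an oriented graph $T_\Delta$ of order
  $O(\Delta\log\Delta)$ such that every graph in $\D_\Delta$ has a
  $T_\Delta$-arc-coloring. In particular,
  $\chi'_o(\D_\Delta)=O(\Delta\log\Delta)$.
\end{theorem}

The outline of the proof is borrowed from the bound of Scott and
Wood~\cite{sw20} on the boxicity of graphs with bounded degree. They
split the graph into about $\Delta/\log\Delta$ parts, use a quadratic
bound inside each part, and treat the remaining edges with several
independent random colorings of a part. In our setting, this last idea
corresponds to the join in Lemma~\ref{lem:operations}. Partitions such
as the one below were first used by F\"uredi and Kahn~\cite{fk86} for
the dimension of posets. We include the short proof.

\begin{lemma}\label{lem:partition}
  Let $\Delta\ge3$, $m=\ceil{\Delta/\ln\Delta}$ and
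  $d=\ceil{8\ln\Delta}$. The vertex set of every $G\in\D_\Delta$ has a
  partition $V_1,\ldots,V_m$ such that $|N(v)\cap V_i|\le d$ for all $v$
  and $i$.
\end{lemma}

\begin{proof}
  Put each vertex in a uniformly chosen part, independently. For given
  $v$ and $i$, the event $|N(v)\cap V_i|\ge d$ has probability at most
  \[
    \binom{\Delta}{d}m^{-d}\le\Bigl(\frac{e\Delta}{dm}\Bigr)^d
    \le\Bigl(\frac e8\Bigr)^d\le e^{-d}\le\Delta^{-8}.
  \]
  At most $\Delta^2$ vertices share a neighbor with $v$. So this event
  is mutually independent of all but at most $\Delta^2m\le\Delta^3$ of
  the others, and the Local Lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  By Corollary~\ref{cor:quadratic}, we may assume that $\Delta$ is
  large. Let $m$ and $d$ be as in Lemma~\ref{lem:partition}, and let
  $L=3\ln\Delta$. By Lemma~\ref{lem:selector}, there is a graph $\Gamma$
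  with property $S_{d,L}$ whose order is at most
  $Cd(L+1+\ln^2d)=O(\ln^2\Delta)$. We set $T_\Delta=\St(\Gamma,Q_d,m)$.
  By Observation~\ref{obs:order}, the order of $T_\Delta$ is
  \[
    m\bigl(2|V(\Gamma)|+2(d^2+1)\bigr)=O(\Delta\ln\Delta).
  \]

  Let $G\in\D_\Delta$, and let $V_1,\ldots,V_m$ be given by
  Lemma~\ref{lem:partition}. Each $G[V_i]$ belongs to $\D_d$, so it has
  a $Q_d$-arc-coloring. This is condition~(1) of Lemma~\ref{lem:stack}.

  Draw the cliques $K(u)$, $u\in V(G)$, independently from the
  distribution given by property $S_{d,L}$. For $i<j$ and $v\in V_j$,
  let $B_{v,i}$ be the event that $(K(u))_{u\in N(v)\cap V_i}$ has no
  stable transversal. This event involves at most $d$ cliques, so its
  probability is at most $e^{-L}=\Delta^{-3}$. Each clique $K(u)$ is
  involved in at most one event per neighbor of $u$. Hence $B_{v,i}$ is
  mutually independent of all but at most $d\Delta$ of the other events.
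  Since $4d\Delta\cdot\Delta^{-3}\le1$, the Local Lemma gives a choice
  of cliques satisfying condition~(2). By Lemma~\ref{lem:stack}, $G$ has
  a $T_\Delta$-arc-coloring.
\end{proof}

\section{Results on lower bounds}\label{sec:lower}

For the vertex version, Kostochka, Sopena and Zhu proved the following.

\begin{theorem}[\cite{ksz97}]\label{thm:ksz}
  For every $\Delta\ge2$, some $G\in\D_\Delta$ satisfies
  $\chi_o(G)\ge2^{\Delta/2}$.
\end{theorem}

The oriented chromatic number is at most exponential in the oriented
chromatic index (see~\cite{ops08}), since one can label each vertex with
its sets of incoming and outgoing colors. So Theorem~\ref{thm:ksz} gives
$\chi'_o(\D_\Delta)=\Omega(\Delta)$. We now show that the logarithmic
factor in Theorem~\ref{thm:upper} is necessary.

\begin{theorem}\label{thm:lower}
  For every sufficiently large $\Delta$, there is a bipartite graph
  $G\in\D_\Delta$ with $\chi'_o(G)>2\Delta\ln\Delta$.
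\end{theorem}

We use a random bipartite graph, as Erd\H{o}s, Kierstead and
Trotter~\cite{ekt91} did for their bound $\Omega(\Delta\log\Delta)$ on
the dimension of posets. The weights and the correlation inequality in
the proof of (R3) below come from Aldridge's analysis of disguised items
in group testing~\cite{a19}.

In the rest of this section, asymptotic notation refers to
$\Delta\to\infty$. We set
\[
  k=\floor{2\Delta\ln\Delta},\quad n=\ceil{\Delta\ln^2\Delta},\quad
  p=\frac{0.99\,\Delta}{n},\quad q=\frac{0.005\,\Delta}{n},\quad
  s=\ceil{\frac{3\ln n}{p}}.
\]
Note that $k=o(n)$ and $s=O(\ln^3\Delta)$. Let $X$ and $Y$ be disjoint
sets of $n$ vertices. We define a random oriented graph $G$ on
$X\cup Y$. Independently for each pair $(x,y)\in X\times Y$, we put the
\emph{backward} arc $yx$ with probability $p$, the \emph{forward} arc
$xy$ with probability $q$, and no arc with probability $1-p-q$.

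A set of vertices is \emph{small} if it has fewer than $s$ elements and
is contained in $X$ or in $Y$. A small set $Z$ \emph{covers} a forward
arc if one end of this arc belongs to $Z$ and no backward arc joins the
other end to a vertex of $Z$.

\begin{lemma}\label{lem:random}
  With probability $1-o(1)$, the graph $G$ has the following properties:
  \begin{enumerate}[({R}1)]
  \item its maximum degree is at most $\Delta$;
  \item for all $S\subseteq X$ and $T\subseteq Y$ with $|S|=|T|=s$,
    there is a backward arc from $T$ to $S$;
  \item for all small sets $Z_1,\ldots,Z_k$, some forward arc is covered
    by none of them.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \textbf{\emph{Property (R1).}} The degree of a vertex is binomial with
  mean $0.995\Delta$. By the Chernoff bound, (R1) fails with probability
  at most $2ne^{-\Omega(\Delta)}=o(1)$.

  \medskip
  \textbf{\emph{Property (R2).}} It fails with probability at most
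  $n^{2s}(1-p)^{s^2}\le e^{2s\ln n-ps^2}\le n^{-s}$.

  \medskip
  \textbf{\emph{Property (R3).}} We fix small sets $Z_1,\ldots,Z_k$
  before drawing $G$, and we bound the probability that they cover all
  forward arcs. To do so, we find many pairs $(x,y)$ which have
  independent chances of being an uncovered forward arc.

  A vertex is \emph{heavy} if it belongs to $Z_c$ for more than $s$
  indices $c$, and \emph{light} otherwise. Since $\sum_c|Z_c|\le ks$,
  there are at most $k$ heavy vertices. Let $W_c$ be the set of light
  vertices of $Z_c$. The index $c$ is \emph{long} if $|W_c|\ge200$, and
  \emph{short} otherwise.

  For $z\ge200$, let $\psi(z)=-\ln\bigl(1-(1-p)^{z-1}\bigr)$. With
  $t=e^{-p(z-1)}$, we have
  \begin{equation}\label{eq:psi}
    z\,\psi(z)\le\frac{z}{z-1}\cdot\frac{\ln t\,\ln(1-t)}{p}
    \le\frac{200}{199}\cdot\frac{\ln^22}{p}<\frac{0.484}{p}.
  \end{equation}
  We used here that $\ln t\,\ln(1-t)$ is maximal on $(0,1)$ at $t=1/2$.
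  Indeed, this function is symmetric about $1/2$, and its derivative has
  the sign of $(1-t)\ln(1-t)-t\ln t$, which is concave on $[0,1/2]$ and
  vanishes at both ends.

  The \emph{weight} $w(v)$ of a vertex $v$ is the sum of $\psi(|W_c|)$
  over the long indices $c$ such that $v\in W_c$. Let $w_X$ and $w_Y$ be
  the average weights in $X$ and in $Y$. By~\eqref{eq:psi},
  \[
    w_X+w_Y=\frac1n\sum_{c\text{ long}}|W_c|\,\psi(|W_c|)
    \le\frac{0.484\,k}{np}\le0.978\ln\Delta.
  \]
  A vertex is \emph{good} if it is light, belongs to no $W_c$ with $c$
  short, and has weight at most $1.01$ times the average weight of its
  side. By Markov's inequality, at least $n/101$ vertices of each side
  satisfy the last condition. So each side contains at least
  $n/101-201k\ge n/200$ good vertices. Any good vertices $x\in X$ and
  $y\in Y$ satisfy
  \begin{equation}\label{eq:weight}
    w(x)+w(y)\le1.01\cdot0.978\ln\Delta\le0.99\ln\Delta.
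  \end{equation}

  For a light vertex $v$, let $M(v)$ be the union of $\{v\}$ and of all
  the sets $W_c$ containing $v$. This set consists of at most $s^2$
  light vertices, all on the same side as $v$. Moreover, $u\in M(v)$ if
  and only if $v\in M(u)$. Hence $M(v)$ meets $M(v')$ for at most $s^4$
  light vertices $v'$, including $v$ itself. We can thus greedily select
  sets of good vertices $X'\subseteq X$ and $Y'\subseteq Y$, each of
  size at least $n/(200s^4)$, such that the sets $M(v)$ with
  $v\in X'\cup Y'$ are pairwise disjoint. None of these choices depends
  on $G$.

  For $(x,y)\in X'\times Y'$, let $E_{xy}$ be the event that the
  following conditions all hold:
  \begin{enumerate}[(a)]
  \item $xy$ is a forward arc;
  \item for each $c$ with $x\in W_c$, there is a backward arc from $y$
    to $W_c\setminus\{x\}$;
  \item for each $c$ with $y\in W_c$, there is a backward arc from
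    $W_c\setminus\{y\}$ to $x$.
  \end{enumerate}
  Since $x$ and $y$ are light, each of them belongs to $W_c$ whenever it
  belongs to $Z_c$. So, if $E_{xy}$ occurs, then $xy$ is a forward arc
  covered by no $Z_c$.

  The requirement associated with an index $c$ in (b) or (c) holds with
  probability $e^{-\psi(|W_c|)}$, and all these indices are long. These
  requirements are increasing events in the indicators of the backward
  arcs, and they do not involve the pair $(x,y)$. By the Harris
  inequality and~\eqref{eq:weight},
  \[
    \Pr(E_{xy})\ge q\,e^{-w(x)-w(y)}\ge q\,\Delta^{-0.99}.
  \]

  The event $E_{xy}$ is determined by the pairs in $M(x)\times M(y)$.
  These sets of pairs are disjoint for distinct $(x,y)\in X'\times Y'$,
  so the events $E_{xy}$ are mutually independent. The probability that
  $Z_1,\ldots,Z_k$ cover all forward arcs is therefore at most
  \[
    \exp\Bigl(-\Bigl(\frac{n}{200s^4}\Bigr)^2q\,\Delta^{-0.99}\Bigr)
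    =\exp\Bigl(-\Omega\Bigl(\frac{n\,\Delta^{0.01}}{\ln^{24}\Delta}
    \Bigr)\Bigr).
  \]
  The number of choices for $(Z_1,\ldots,Z_k)$ is at most
  $(2n+1)^{sk}=\exp(O(n\ln^3\Delta))$. By the union bound, (R3) fails
  with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Let $G$ satisfy (R1), (R2) and (R3). Then $G$ is a bipartite graph in
  $\D_\Delta$. Suppose that it has an arc-coloring with colors
  $1,\ldots,k$.

  For each color $c$, let $S_c\subseteq X$ and $T_c\subseteq Y$ be the
  sets of tails and of heads of the forward arcs with color $c$. There
  is no backward arc $yx$ with $y\in T_c$ and $x\in S_c$. Otherwise, we
  would have arcs $x'y$, $yx$ and $xy'$ with $x'y$ and $xy'$ both of
  color $c$, contrary to Lemma~\ref{lem:path}. By (R2), one of $S_c$ and
  $T_c$ is small, and we call it $Z_c$.

  A forward arc with color $c$ has one end in $S_c$ and the other in
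  $T_c$, so it is covered by $Z_c$. Thus $Z_1,\ldots,Z_k$ cover all
  forward arcs, which contradicts (R3). Hence
  $\chi'_o(G)\ge k+1>2\Delta\ln\Delta$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the announced
result.

\begin{corollary}\label{cor:main}
  $\chi'_o(\D_\Delta)=\Theta(\Delta\log\Delta)$, and the same estimate
  holds for the bipartite graphs in $\D_\Delta$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have determined the largest oriented chromatic index of a graph with
maximum degree $\Delta$ up to a constant factor. The upper bound is
attained with a single target graph for the whole class. The lower bound
uses nothing about arc-colorings beyond Lemma~\ref{lem:path}, so it
remains valid if we only require the first and last arcs of every
directed path of length $3$ to have distinct colors.

We did not try to optimize the constant in Theorem~\ref{thm:upper},
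which is far from the constant $2$ of Theorem~\ref{thm:lower}.

\begin{openprob}
  Does $\chi'_o(\D_\Delta)/(\Delta\ln\Delta)$ converge, and if so, to
  which limit?
\end{openprob}

The graphs of Section~\ref{sec:lower} have only $O(\Delta\log^2\Delta)$
vertices and contain many short cycles. Their small order is what makes
the sets $M(v)$ small in the proof of Lemma~\ref{lem:random}.

\begin{openprob}
  Does the bound $\Omega(\Delta\log\Delta)$ hold for graphs in
  $\D_\Delta$ of arbitrarily large girth?
\end{openprob}

\begin{thebibliography}{99}

\bibitem{a19}
M.~Aldridge.
Individual testing is optimal for nonadaptive group testing in the
linear regime.
\emph{IEEE Trans. Inform. Theory} 65 (2019), 2058--2061.

\bibitem{as16}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}, 4th edition. Wiley, 2016.

\bibitem{c94}
B.~Courcelle.
The monadic second order logic of graphs VI: On several representations
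of graphs by relational structures.
\emph{Discrete Appl. Math.} 54 (1994), 117--149.

\bibitem{ekt91}
P.~Erd\H{o}s, H.~A. Kierstead, and W.~T. Trotter.
The dimension of random ordered sets.
\emph{Random Structures Algorithms} 2 (1991), 253--275.

\bibitem{el75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related
questions.
In \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{fk86}
Z.~F\"uredi and J.~Kahn.
On the dimensions of ordered sets of bounded degree.
\emph{Order} 3 (1986), 15--20.

\bibitem{h60}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation
process.
\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{ksz97}
A.~V. Kostochka, \'E.~Sopena, and X.~Zhu.
Acyclic and oriented chromatic numbers of graphs.
\emph{J. Graph Theory} 24 (1997), 331--340.

\bibitem{ops08}
P.~Ochem, A.~Pinlou, and \'E.~Sopena.
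On the oriented chromatic index of oriented graphs.
\emph{J. Graph Theory} 57 (2008), 313--332.

\bibitem{p06}
A.~Pinlou.
On oriented arc-coloring of subcubic graphs.
\emph{Electron. J. Combin.} 13 (2006), \#R69.

\bibitem{sw20}
A.~Scott and D.~R. Wood.
Better bounds for poset dimension and boxicity.
\emph{Trans. Amer. Math. Soc.} 373 (2020), 2157--2172.

\end{thebibliography}

\end{document}
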